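\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{hyp}{Hypothesis}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\bf Optimal strips of analyticity for response solutions\\
of strongly dissipative systems\\ with arbitrary frequencies}
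\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the response solutions of $\e\ddot x+\dot x+\e g(x)=\e f(\om t)$ near a zero of odd order $\n\ge3$ of $g-f_0$, with $f$ and $g$ analytic. For two frequencies, Gentile and Vaia constructed solutions analytic in a quarter of the strip of $f$, for $\e$ in a set with holes. We determine when such holes are present. For any number of frequencies, any non-resonant $\om$ and any $f$, the lower limit as $\e\to0$ of the width of the strip of the response solution equals the width of the strip of the formal primitive of $f-f_0$. For two frequencies we obtain the whole strip of $f$, and we find the optimal endpoints of the holes on the exponential scale. Finally, we characterise the frequency vectors for which every analytic forcing admits a uniform strip along some sequence $\e\to0$. The condition always holds for two frequencies and may fail for three or more.
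\end{abstract}

\section{Introduction}\label{sec:intro}

When a damped oscillator is driven by a quasi-periodic force, the motion one looks for first is a \emph{response solution}: a quasi-periodic solution with the frequency vector of the force. Strong damping helps to control the small divisors. How much it helps depends on the restoring force, and the delicate case is the one in which this force has no linear part.

We consider the equation
\begin{equation}\label{eq:main}
\e\ddot x+\dot x+\e g(x)=\e f(\om t),\qquad f(\psi)=\sum_{\nu\in\Z^d}f_\nu e^{\ii\nu\cdot\psi},
\end{equation}
where $\e>0$ is small, $\om\in\R^d$, $g$ is real analytic on an open interval, and $f$ is real analytic and non-constant on $\T^d=(\R/2\pi\Z)^d$. The following assumptions are in force throughout.

\begin{hyp}[Degenerate zero]\label{hyp:1}
There are $c\in\R$, an odd integer $\n\ge3$ and $g_\n\ne0$ such that $g(x)=f_0+g_\n(x-c)^\n+O((x-c)^{\n+1})$.
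\end{hyp}

\begin{hyp}[Non-resonance]\label{hyp:2}
One has $\om\cdot\nu\ne0$ for all $\nu\in\Z^d\setminus\{0\}$.
\end{hyp}

For $d=2$, Gentile and Vaia \cite{GV2} proved that there is a response solution $c+X(\om t,\e)$, with $X$ analytic in a complex strip independent of $\e$ and vanishing as $\e\to0$, provided $\e$ lies in a union of intervals attached to the convergents of $\om_2/\om_1$. For very Liouvillean frequencies these intervals are separated by holes. They asked what happens inside the holes, and whether their theorem holds for $d\ge3$.

We answer both questions for solutions of the kind they construct, that is, solutions with a strip independent of $\e$. Such solutions exist for all small $\e$ if and only if the forcing has an analytic quasi-periodic primitive, once its average is removed. So the holes belong to the problem and not to the method. For $d\ge3$ the theorem extends exactly when $\om$ satisfies an arithmetic condition which is automatic for $d=2$. If the condition fails, the holes may cover all small values of $\e$.

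\section{Main results}\label{sec:results}

Set $|\nu|=|\nu_1|+\dots+|\nu_d|$ and $\Sigma_s=\{\psi\in(\C/2\pi\Z)^d:|\Im\psi_i|\le s,\ i=1,\dots,d\}$. Write
\[
\delta_\nu=|\om\cdot\nu|,\qquad \delta(K)=\min_{0<|\nu|<K}\delta_\nu,\qquad
F(\psi)=\sum_{\nu\ne0}\frac{f_\nu}{\ii\om\cdot\nu}\,e^{\ii\nu\cdot\psi}.
\]
The formal series $F$ is the primitive of $f-f_0$ along the flow. The widths of the strips of analyticity of $f$ and $F$ are
\begin{equation}\label{eq:widths}
\xi=\liminf_{|\nu|\to\infty}\frac1{|\nu|}\log\frac1{|f_\nu|},\qquad
\xi_*=\max\Big\{0,\ \liminf_{|\nu|\to\infty}\frac1{|\nu|}\log\frac{\delta_\nu}{|f_\nu|}\Big\}.
\end{equation}
One has $\xi>0$ and $0\le\xi_*\le\xi\le\infty$. We also use the two exponents
\[
\beta_+(\om)=\limsup_{K\to\infty}\frac1K\log\frac1{\delta(K)},\qquad
\beta_-(\om)=\liminf_{K\to\infty}\frac1K\log\frac1{\delta(K)} .
\]
Fix $r>0$ such that $g$ is holomorphic near the disc $|x-c|\le r$ and satisfies there
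\begin{equation}\label{eq:r}
|g'(x)-\n g_\n(x-c)^{\n-1}|\le\tfrac12\,\n|g_\n|\,|x-c|^{\n-1}.
\end{equation}

\begin{defi}\label{def:s}
Let $s>0$. An \emph{$s$-solution} is a function $X$, continuous on $\Sigma_s$, holomorphic in its interior and real on $\T^d$, such that $c+X(\om t)$ solves \eqref{eq:main} and $|X|\le r$ on $\Sigma_s$. If $g$ is a polynomial, the bound $|X|\le r$ is required only on $\T^d$. We denote by $W(\e)$ the supremum of the $s$ for which an $s$-solution exists, with $W(\e)=0$ if there is none.
\end{defi}

The equation shows that $W(\e)\le\xi$. For small $\e$ there is at most one $s$-solution (Lemma \ref{lem:unique}). We say that a set $J\subset(0,\infty)$ is \emph{$s$-regular} if an $s$-solution exists for all small enough $\e\in J$, and if, in the sup norm on $\Sigma_s$, it is continuous in $\e\in J$ and tends to $0$ with $\e$.

\begin{thm}\label{thm:1}
Assume Hypotheses \ref{hyp:1} and \ref{hyp:2}, with any $d\ge1$.
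\begin{enumerate}
\item If $0<s<\xi_*$, then $(0,\infty)$ is $s$-regular, and $X=O(\e)$ on $\Sigma_s$.
\item If $s>\xi_*$, there is a sequence $\e_j\to0$ such that no $s$-solution exists for $\e\in[\e_j,2\e_j]$.
\end{enumerate}
In particular $\displaystyle\liminf_{\e\to0}W(\e)=\xi_*$.
\end{thm}

For finite $\xi$ one has $\xi_*\ge\max\{0,\xi-\beta_+\}$, with equality when $|f_\nu|=e^{-\xi|\nu|}$. Hence all forcings of width $\xi$ admit a uniform strip without holes if and only if $\beta_+(\om)<\xi$, and the optimal width is then $\xi-\beta_+(\om)$.

Let now $d=2$ and $\om=(1,\alpha)$, and let $p_k/q_k$ be the convergents of $\alpha$. The results of \cite{GV2} give the strips $s<\xi/4$, for $\e$ in the intervals
\begin{equation}\label{eq:GV}
\big[e^{-C_0q_k},\,a_0q_k^{-\n}\big],\qquad C_0=\frac{(\n+1)\,\xi}{4(\n^2+2\n-1)},
\end{equation}
with $a_0$ a constant and $k$ large. These overlap if $\limsup q_k^{-1}\log q_{k+1}<C_0/\n$, which is $\xi/42$ for $\n=3$. By Theorem \ref{thm:1} the optimal constant is $(1+|\alpha|)\xi$, for every $\n$.

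To locate the holes, put $\nu_k=(-p_k,q_k)$, $N_k=|\nu_k|$, $\delta_k=\delta_{\nu_k}$ and, for $\tau>0$,
\begin{equation}\label{eq:holes}
\HH_k(\tau)=\big\{\e:\ \delta_k\,e^{(1-1/\n)\tau N_k}<\e<e^{-\tau N_k/\n}\big\},\qquad
\HH(\tau)=\bigcup_{k\ge1}\HH_k(\tau).
\end{equation}

\begin{thm}\label{thm:2}
Assume Hypotheses \ref{hyp:1} and \ref{hyp:2}, with $\om=(1,\alpha)$, and let $\tau>0$.
\begin{enumerate}
\item If $0<s<\xi-\tau$, then $(0,\infty)\setminus\HH(\tau)$ is $s$-regular.
\item Suppose that $\xi<\infty$ and $|f_{\nu_k}|^{1/N_k}\to e^{-\xi}$. If $s>\max\{0,\xi-\tau\}$, then no $s$-solution exists for small $\e\in\HH(\tau)$.
\end{enumerate}
For $f$ as in item 2 one has, as $\e\to0$,
\begin{equation}\label{eq:formula}
W(\e)=\max\{0,\xi-D(\e)\}+o(1),\qquad
D(\e)=\sup_{k\ge1}\frac{\n}{N_k}\min\Big\{\log\frac1\e,\ \frac1{\n-1}\log\frac{\e}{\delta_k}\Big\}.
\end{equation}
\end{thm}

The complement of $\HH(\tau)$ contains the intervals $[e^{-\tau N_k/\n},\delta_{k-1}]$. For $\tau=\xi/2$ and large $k$ these contain the intervals \eqref{eq:GV}. Taking $\tau$ small, one reaches any strip $s<\xi$. The last theorem says for which frequency vectors some intervals always survive.

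\begin{thm}\label{thm:3}
Assume Hypothesis \ref{hyp:2}, with any $d\ge1$.
\begin{enumerate}
\item If $\beta_-(\om)=0$, then for all $f,g$ satisfying Hypothesis \ref{hyp:1} and all $0<s<\xi$ there is an $s$-regular union of intervals accumulating at $0$. In particular $\limsup_{\e\to0}W(\e)=\xi$.
\item If $\beta_-(\om)>0$, then for every odd $\n\ge3$ there is a real analytic $f$ such that $\lim_{\e\to0}W(\e)=0$ for every $g$ satisfying Hypothesis \ref{hyp:1} with this $f$ and this $\n$.
\end{enumerate}
\end{thm}

The first case always occurs for $d\le2$, while both occur for every $d\ge3$; see Section \ref{sec:div}. The negative statements concern the width of the strip. They do not exclude response solutions analytic in a narrower strip depending on $\e$.

\section{Some related results in the literature}\label{sec:lit}

For a simple zero ($\n=1$) there are no holes, whatever the frequency vector; see Gentile and Vaia \cite{GV1} and Wang and de la Llave \cite{WL}. For zeros of higher odd order, Gentile \cite{G1,G2} proved existence under the Bryuno condition. Corsi, Feola and Gentile \cite{CFG} worked under mild Diophantine conditions, and removed them when $f$ is a trigonometric polynomial. The closest result to ours is \cite{GV2}. Degenerate equilibria with small forcing are treated by Cheng, de la Llave and Wang \cite{CLW}, who need no arithmetic condition if the forcing has non-zero average and impose a weak one otherwise. All these works give sufficient conditions. We know of no earlier upper bound on the width of the strip for \eqref{eq:main}, other than $\xi$.

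Our construction uses the splitting into a range and a bifurcation equation, as in \cite{G1,GV2}. From \cite{GV2} we also take the idea of playing the gap between consecutive convergents against the effective damping produced by the nonlinearity. The trees are replaced by contractions, in the spirit of \cite{WL,CLW} and of the averaging method \cite{BM}. Monotonicity arguments like those we use on the real torus are classical for almost periodic solutions; see for instance \cite{BCM}.

The upper bounds adapt two ideas from function theory. One is the Wiman--Valiron principle that a holomorphic function resembles a monomial near suitable points of maximum modulus \cite{H}. The other is Zalcman's rescaling argument \cite{Z,B}. We prove all we need from them.

\section{Strategy of the proof}\label{sec:strategy}

After a translation we may assume $c=0$ and $f_0=0$. With $\partial=\om\cdot\partial_\psi$ and $u=X$, equation \eqref{eq:main} becomes
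\begin{equation}\label{eq:hull}
\LL u+g(u)=f,\qquad \LL=\e^{-1}\partial\,(1+\e\partial).
\end{equation}
The operator $\LL$ multiplies the mode $\nu$ by a number $\ell_\nu$ with $|\ell_\nu|\ge\delta_\nu/\e$, and $|\ell_\nu|\le2\delta_\nu/\e$ if $\e\delta_\nu\le1$. We denote by $\av{h}$ the average on $\T^d$ and set
\[
|h|_\sigma=\sup_{\Sigma_\sigma}|h|,\qquad \|h\|_\sigma=\sum_\nu|h_\nu|e^{\sigma|\nu|}.
\]
The second norm is submultiplicative, and $|h_\nu|e^{\sigma|\nu|}\le|h|_\sigma\le\|h\|_\sigma$. The letters $C$ and $\kappa$ stand for large and small positive constants, independent of $\e$, which may change from line to line. If $\|h\|_\sigma\le r/2$, then
\[
\|g^{(j)}(h)\|_\sigma\le C\|h\|_\sigma^{\n-j}\quad(j=0,1,2),\qquad \|g(h)-g_\n h^\n\|_\sigma\le C\|h\|_\sigma^{\n+1}.
\]
By \eqref{eq:r}, for real $x,y\in[-r,r]$,
\begin{equation}\label{eq:mono}
g'(x)/g_\n\ge x^{\n-1},\qquad (x-y)\big(g(x)-g(y)\big)/g_\n\ge 2^{-\n}(x-y)^{\n+1}.
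\end{equation}
For smooth real $z$ on $\T^d$ one has
\begin{equation}\label{eq:energy}
\av{z\LL z}=-\av{(\partial z)^2},\qquad \av{(\partial z)^2}\le\e^2\av{(\LL z)^2}.
\end{equation}

A \emph{splitting} of the forcing is a decomposition $f=\partial F_*+f_*$ with $F_*$ and $f_*$ real on $\T^d$. To a splitting we associate
\begin{equation}\label{eq:w}
w=\e(1+\e\partial)^{-1}F_*,\qquad\text{so that}\qquad \LL w=\partial F_*,\quad \|w\|_\sigma\le\e\|F_*\|_\sigma .
\end{equation}

The following picture guides the proofs. A mode of the forcing has size $a=|f_\nu|e^{\sigma|\nu|}$ on $\Sigma_\sigma$. It produces a response of size $\e a/\delta_\nu$ if it is balanced by $\LL u$, and of size $a^{1/\n}$ if it is balanced by $g(u)$. In Section \ref{sec:constr} we construct solutions when the modes of the second kind are negligible. In Section \ref{sec:apriori} we show that no holomorphic solution is much larger than this picture predicts. But $a^{1/\n}$ grows with $\sigma$ only at the rate $|\nu|/\n$, whereas the mode $\nu$ of $u$ grows at the rate $|\nu|$. Sections \ref{sec:holes}--\ref{sec:collapse} turn such mismatches into contradictions.

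\section{A brief review on the small divisors}\label{sec:div}

For $\om=(1,\alpha)$ we use two standard facts \cite{K}. First, $1/(2q_{k+1})<\delta_k<1/q_{k+1}$. Second, $\delta_\mu\ge\delta_k$ for every $\mu=(\mu_1,\mu_2)$ with $0<|\mu_2|<q_{k+1}$.

\begin{lemma}\label{lem:cf}
Let $\om=(1,\alpha)$ and let $k$ be large. Then $\delta(N_{k+1})=\delta_k\ge1/(2N_{k+1})$. Moreover $N_k\delta_\mu+|\mu|\delta_k\ge1$ for all $\mu\notin\Z\nu_k$.
\end{lemma}

\begin{proof}
Let $0<|\mu|<N_{k+1}$. If $\mu_2=0$, then $\delta_\mu\ge1$. If $|\mu_2|\ge q_{k+1}$, then $|\mu_1|\le|p_{k+1}|-1$, so $\delta_\mu\ge1-\delta_{k+1}\ge\delta_k$. The remaining case is the second fact above. For the last assertion, $q_k\,\om\cdot\mu-\mu_2\,\om\cdot\nu_k=q_k\mu_1+p_k\mu_2$ is a non-zero integer.
\end{proof}

Thus for $d=2$ one has $\beta_-=0$ and $(1+|\alpha|)\beta_+=\limsup q_k^{-1}\log q_{k+1}$.

\begin{rmk}
For $d\ge3$ one can have $\beta_-=\infty$. This is the phenomenon of Khintchine's singular systems \cite{M}. For example, let $m_0=2$, $m_{j+1}=2^{m_j^2}$ and
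\[
\om=\Big(1,\sum_{j\text{ even}}\frac1{m_j},\sum_{j\text{ odd}}\frac1{m_j}\Big).
\]
The lacunarity of the sums gives Hypothesis \ref{hyp:2}. Truncating at the index $j$ gives a vector $\mu\ne0$ with $|\mu|\le2m_j$ and $\delta_\mu\le2m_j/m_{j+2}$. Hence $\delta(K)\le K2^{-K^2/4}$ for $2m_j<K\le2m_{j+1}$. For $d>3$ one appends further independent components.
\end{rmk}

In general dimension we only need to know that the divisors form few clusters. Set $T_\mu=\log(1/\delta_\mu)$.

\begin{lemma}\label{lem:cluster}
For $K\ge2$, the numbers $T_\mu$ with $0<|\mu|\le K$ are covered by $d$ intervals of length $\log(dK^d)$.
\end{lemma}

\begin{proof}
Among these $\mu$, let $\mu^1$ minimise $\delta_\mu$. As long as possible, let $\mu^j$ minimise $\delta_\mu$ under the constraint $\delta_\mu>dK^d\delta_{\mu^{j-1}}$. Suppose that $\mu^1,\dots,\mu^{j-1}$ are linearly independent and that $\mu^j$ is a linear combination of them. By Cramer's rule and Hadamard's inequality the coefficients have modulus at most $K^d$. Then $\delta_{\mu^j}\le dK^d\delta_{\mu^{j-1}}$, which is false. So the $\mu^j$ are independent, and there are at most $d$ of them.
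\end{proof}

\section{Construction of the response solutions}\label{sec:constr}

\begin{lemma}\label{lem:unique}
For $\e$ small, \eqref{eq:hull} has at most one smooth real solution with $|u|_0\le r$.
\end{lemma}

\begin{proof}
The difference $z$ of two solutions satisfies $\LL z+az=0$, where $a$ is an average of values of $g'$. Hence $a$ has constant sign and $|a|\le C$. By \eqref{eq:energy},
\[
\av{az^2}=\av{(\partial z)^2}\le\e^2\av{a^2z^2}\le C\e^2|\av{az^2}| .
\]
So $\av{az^2}=0$, and $z=0$ by \eqref{eq:mono}.
\end{proof}

\begin{prop}\label{prop:exist}
Let $0<s<s'$. There is $\gamma>0$ with the following property. Suppose that a splitting of $f$ and numbers $K>1$ and $B\ge\max\{1,\|F_*\|_{s'}\}$ satisfy
\begin{equation}\label{eq:small}
\e B+\frac{\e^\n B^{\n-1}}{\delta(K)}+B^{2\n}e^{-(s'-s)K}+\frac{B^\n\|f_*\|_s}{\e^\n}\le\gamma .
\end{equation}
Then \eqref{eq:hull} has a real solution with $\|u\|_s\le C\e B$.
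\end{prop}

\begin{proof}
Put $R=\e B$. Let $\Pi$ and $\Pi'$ be the projections on the modes $0<|\nu|<K$ and $|\nu|\ge K$. All functions below are real on $\T^d$, and the constants do not depend on $\gamma$.

\emph{The truncated range and bifurcation equations.} Let $w$ be as in \eqref{eq:w} and let $\zeta\in[-3R,3R]$. On the ball $\|v\|_{s'}\le R$, the map $v\mapsto-\LL^{-1}\Pi g(w+\zeta+v)$ has norm at most $C\gamma R$ and Lipschitz constant at most $C\gamma$. Its fixed point $v$ is continuous in $\zeta$. For $\zeta=\pm3R$ the function $w+\zeta+v$ has the sign of $\zeta$ on $\T^d$. Hence there is $\zeta$ such that $u_*=w+\zeta+v$ satisfies $\av{g(u_*)}=0$. Then $\|u_*\|_{s'}\le5R$ and
\[
\mathcal E:=\LL u_*+g(u_*)-f=\Pi'g(u_*)-f_*,\qquad \|\mathcal E\|_s\le C\gamma\,\e^\n B^{-\n}.
\]

\emph{The linearised operator.} Let $a=g'(u_*)$, so that $\|a\|_{s'}\le CR^{\n-1}$. Fix $\mu$ with $f_\mu\ne0$. Since $\ell_\mu(u_*)_\mu=f_\mu+O(\gamma)$, we have $|(u_*)_\mu|\ge\kappa\e$. By \eqref{eq:mono} and Jensen's inequality, $a$ has constant sign on $\T^d$ and $|\av a|\ge\kappa\e^{\n-1}$.

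The Riccati equation $y=\e(1+\e\partial)^{-1}(a+y^2)$ has, by contraction, a solution with $\|y\|_{s'}\le2\e\|a\|_{s'}$. It gives the factorisation
\[
\LL+a=(\partial+\e^{-1}-y)(\partial+y).
\]
The inverse of the first factor has norm at most $2\e$. The Riccati equation also gives $\av y=\e(\av a+\av{y^2})$ and
\[
\av{y^2}\le4\e^2\av{a^2}\le4\e^2|a|_0\,|\av a| ,
\]
so $|\av y|\ge\kappa\e^\n$. Set $b=\partial^{-1}\Pi y$. By \eqref{eq:small}, $\|b\|_s\le C\gamma$ and $\|\Pi'y\|_s\le C\gamma\e^\n$. Since
\[
\partial+y=e^{-b}\big(\partial+\av y+\Pi'y\big)e^{b},
\]
the inverse of the second factor has norm at most $C\e^{-\n}$. Therefore $(\LL+a)^{-1}$ has norm at most $C\e^{1-\n}$ with respect to $\|\cdot\|_s$.

\emph{The correction.} The function $u_*+h$ solves \eqref{eq:hull} if
\[
h=-(\LL+a)^{-1}\big(\mathcal E+g(u_*+h)-g(u_*)-ah\big).
\]
On a ball of radius $\rho=C\gamma\e B^{-\n}$ the right-hand side has Lipschitz constant at most $C\e^{1-\n}R^{\n-2}\rho\le C\gamma$. For small $\gamma$ it is a contraction of this ball.
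\end{proof}

In the three proofs below it suffices to find solutions with $\|u\|_s\to0$. Indeed, the same then holds for a slightly larger $s$, and continuity in $\e$ follows from Montel's theorem and Lemma \ref{lem:unique}.

\begin{proof}[Proof of Theorem \ref{thm:1}, item 1]
Take $s<s'<\xi_*$, $F_*=F$ and $f_*=0$. Fix $B$, then fix $K$ large. Condition \eqref{eq:small} holds for all small $\e$.
\end{proof}

In the next two proofs $F_*$ is the part of $F$ with $|\nu|<K$, and $f_*$ is the part of $f$ with $|\nu|\ge K$. We choose $s'>s$ and $\tau'>0$ with $s'+\tau'<\xi$. Then $\|f\|_{s'+\tau'}<\infty$ and
\begin{equation}\label{eq:tail}
\|f_*\|_s\le C\e^\n e^{-(s'-s)K}\qquad\text{if }\e\ge e^{-\tau'K/\n}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:3}, item 1]
Let $K\to\infty$ along a sequence with $\delta(K)=e^{-o(K)}$. One can take $B=C/\delta(K)$. By \eqref{eq:tail}, the left-hand side of \eqref{eq:small} tends to $0$ uniformly for $e^{-\tau'K/\n}\le\e\le e^{-\tau'K/(2\n)}$.
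\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}, item 1]
We can take $\tau'>\tau$. Given a small $\e\notin\HH(\tau)$, choose $k$ with
\[
e^{-\tau'N_{k+1}/\n}\le\e<e^{-\tau'N_k/\n},
\]
and set $K=N_{k+1}$. Since $\e\notin\HH_k(\tau)$, we have $\e/\delta_k\le e^{(1-1/\n)\tau N_k}$. Separate the modes $|\nu|<N_k$ from the others and use Lemma \ref{lem:cf}. This shows that one can take
\[
B=C\big(N_k+e^{-\tau'N_k}/\delta_k\big)\le CK .
\]
As $\e\to0$ one has $k\to\infty$, so the last two terms of \eqref{eq:small} tend to $0$ by \eqref{eq:tail}. So do the first two, because
\[
\e B\le C\big(\e N_k+e^{-(\tau'-\tau)N_k}\big),\qquad
\frac{\e^\n B^{\n-1}}{\delta_k}\le CN_k^{\n-1}e^{-(1-1/\n)(\tau'-\tau)N_k}. \qedhere
\]
\end{proof}

\section{Bounds on the solutions in complex strips}\label{sec:apriori}

The next estimate holds for every solution, and needs no information on the small divisors.

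\begin{prop}\label{prop:apriori}
There is a constant $A$ with the following property. Let $\e\le1/A$, let $u$ be a $\sigma$-solution, and suppose that, for some splitting of $f$,
\[
R\ge\e\|F_*\|_\sigma+\|f_*\|_\sigma^{1/\n}.
\]
Then
\begin{equation}\label{eq:apriori}
|u|_{\sigma-\theta}\le A\,(\sigma/\theta)^A R\qquad\text{for }0<\theta\le\sigma .
\end{equation}
\end{prop}

\begin{proof}
With $w$ as in \eqref{eq:w}, we have $\LL(u-w)=f_*-g(u)$, $|w|_\sigma\le R$ and $|f_*|_\sigma\le R^\n$.

\emph{Rescaling.} Consider a sequence of such data with $\e\to0$, together with numbers $\sigma^*\in[0,\sigma)$ such that $M:=|u|_{\sigma^*}$ satisfies $R/M\to0$. We omit the index of the sequence and pass freely to subsequences. Let $m=\max_{|x|\le M}|g(x)|$. Cauchy's estimate gives $m\ge|g_\n|M^\n$, so $R^\n/m\to0$. Either $M\le r$ or $g$ is a polynomial. In both cases we may assume that $g(Mx)/m$ converges, uniformly on $|x|\le1$, to a function $\bar g$ holomorphic in the open disc, with
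\[
\bar g\not\equiv0,\qquad \bar g(x)=O(x^\n)\quad\text{as }x\to0 .
\]
Define $\Lambda>0$ by $\max\{\Lambda^2,\Lambda/\e\}=m/M$. Set $k_2=\Lambda^2M/m$ and $k_1=\Lambda M/(\e m)$, so that $\max\{k_1,k_2\}=1$. For $\psi\in\Sigma_{\sigma^*}$ let
\[
U(t)=M^{-1}u(\psi+\om t/\Lambda),\qquad Y(t)=M^{-1}(u-w)(\psi+\om t/\Lambda).
\]
Then, uniformly in $\psi$ and $t$,
\begin{equation}\label{eq:rescaled}
|U|\le1,\qquad Y=U+o(1),\qquad k_2Y''+k_1Y'=-\bar g(U)+o(1).
\end{equation}
Each $Y'$ is bounded on $\R$, and we claim that eventually $|Y'|\le10$. If $k_1=1$, variation of constants gives $|Y'|\le2$. If $k_2=1$, then $\sup|Y''|\le2+\sup|Y'|$, while Taylor's formula gives $\sup|Y'|\le2\sup|Y|+\frac12\sup|Y''|$. The claim follows.

\emph{The real torus.} We show that $|u|_0\le CR$ for small $\e$. Otherwise there is a sequence as above with $\sigma^*=0$ and $M\le r$. Here $m/M$ is bounded, so $k_1=1$ and $k_2\to0$. Choose $\psi\in\T^d$ with $|u(\psi)|=M$. By the Arzel\`a--Ascoli theorem, $U$ converges locally uniformly to a real function $V$ with
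\[
V'=-\bar g(V),\qquad |V|\le1=|V(0)|.
\]
Hence $\bar g(V(0))=0$. But \eqref{eq:r} gives $|\bar g(\pm1)|\ge1/3$, a contradiction.

\emph{The complex strip.} Suppose that the proposition fails for each $A$ in a sequence tending to infinity. Let $\sigma^*$ maximise $(\sigma-\sigma')^A|u|_{\sigma'}$ over $\sigma'\in[0,\sigma]$. The failure of \eqref{eq:apriori} gives $M>AR$, so the rescaling applies. With $h=(\sigma-\sigma^*)/A$, maximality gives
\begin{equation}\label{eq:WV}
|u|_{\sigma^*+hx}\le M(1-x/A)^{-A}\qquad\text{for }-\sigma^*/h\le x<A .
\end{equation}
By the three lines theorem, $\log|u|_{\sigma'}$ is convex in $\sigma'$. So \eqref{eq:WV} with $x=1$ implies $\log(M/|u|_0)\le2\sigma^*/h$. Since $|u|_0\le CR$, it follows that $\sigma^*/h\to\infty$.

Choose $\psi^*\in\Sigma_{\sigma^*}$ with $|u(\psi^*)|=M$. Put $v=\Im\psi^*/\sigma^*$ and
\[
U(t,z)=M^{-1}u(\psi^*+\ii hzv+\om t/\Lambda),\qquad t\in\R,\quad -\sigma^*/h\le\Re z<A .
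\]
This function is holomorphic in $z$, and $|U|\le(1-\Re z/A)^{-A}$ by \eqref{eq:WV}. For $\Re z\le0$ we can use \eqref{eq:rescaled} and the bound on $Y'$. Hence a subsequence converges locally uniformly on $\R\times\{\Re z<0\}$. For each $t$, Vitali's theorem extends the convergence to all $z\in\C$. The limit is entire in $z$ and bounded by $e^{\Re z}$. By Liouville's theorem it equals $e^zV(t)$, where $V$ is continuous and $|V(0)|=1$.

Let $\bar k_1,\bar k_2$ be the limits of $k_1,k_2$. For $\Re z<0$, \eqref{eq:rescaled} yields
\[
\bar k_2V''+\bar k_1V'=-e^{-z}\bar g(e^zV)
\]
in the sense of distributions in $t$. So the right-hand side, which is continuous in $t$, does not depend on $z$. It tends to $0$ as $\Re z\to-\infty$. Thus $\bar g(e^zV(0))=0$ for all $\Re z<0$, contradicting $\bar g\not\equiv0$.
\end{proof}

Take $\theta=1/(2N)$ in \eqref{eq:apriori} and sum over the Fourier coefficients. For $\sigma$ in a compact subset of $(0,\infty)$ and $N$ large, this gives
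\begin{equation}\label{eq:apriori2}
\|u\|_{\sigma-1/N}\le N^CR .
\end{equation}

\section{The holes for an arbitrary forcing}\label{sec:holes}

To prove item 2 of Theorem \ref{thm:1} we need a mode which controls all the others, while the strip and the cut-off on the divisors vary in a small window.

\begin{lemma}\label{lem:select}
Let $\xi_*<\sigma_1<\xi$. There are sequences of modes $\nu$ with $|\nu|\to\infty$, and of numbers $\sigma_0\to\sigma_1$ and $H\sim|\nu|^{1/4}$, such that $\delta_\nu\le|f_\nu|e^{\sigma_0|\nu|}$ and, for both signs,
\begin{equation}\label{eq:select}
\sum_{\mu\ne0}\frac{|f_\mu|e^{\sigma_\pm|\mu|}}{\max\{\delta_\mu,\lambda_\pm\}}
\le\frac{|f_\nu|e^{\sigma_0|\nu|}}{\delta_\nu}\,e^{\pm H/2+o(H)},
\qquad \sigma_\pm=\sigma_0\pm\frac H{|\nu|},\quad\lambda_\pm=\delta_\nu e^{\pm H}.
\end{equation}
\end{lemma}

\begin{proof}
We consider only modes with $f_\mu\ne0$, and write $a_\mu(\sigma)=\log|f_\mu|+\sigma|\mu|$.

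\emph{Choice of the length.} For large $L$, let $\mu^0$ maximise
\[
a_\mu(\sigma_1)+\min\{T_\mu,L\}-\sqrt{|\mu|}.
\]
The maximum exists because $\sigma_1<\xi$. It tends to $+\infty$ with $L$ because $\sigma_1>\xi_*$. Hence $N:=|\mu^0|\to\infty$ as $L\to\infty$. Set
\[
\sigma_0=\sigma_1-\frac1{2\sqrt N},\qquad H=N^{1/4},\qquad I_\mu=a_\mu(\sigma_0)+\min\{T_\mu,L\}.
\]
The choice of $\mu^0$ gives $I_{\mu^0}\ge\sqrt N/2$ and
\[
I_\mu-I_{\mu^0}\le-\pi_\mu,\qquad \pi_\mu:=\frac{(\sqrt{|\mu|}-\sqrt N)^2}{2\sqrt N}.
\]

\emph{Choice of the divisor.} Let $E\subset\R$ be the $H$-neighbourhood of the set of all $T_\mu$ with $0<|\mu|\le2N$. By Lemma \ref{lem:cluster} its measure is at most $4dH$. Let $\Theta$ be the continuous piecewise linear function with $\Theta(L)=L$ whose slope is $1/2$ on $E$, $1$ on $(-\infty,L)\setminus E$, and $0$ on $(L,\infty)\setminus E$. Then
\[
0\le\Theta(t)-\min\{t,L\}\le2dH .
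\]
Let $\nu$ maximise $J_\mu=a_\mu(\sigma_0)+\Theta(T_\mu)$. Since $J_\nu\ge I_{\mu^0}$, we get
\begin{equation}\label{eq:J}
J_\mu-J_\nu\le\min\{0,\,2dH-\pi_\mu\}.
\end{equation}
Taking $\mu=\nu$ gives $\pi_\nu\le2dH$, so $|\nu|=N+O(N^{7/8})$. Moreover
\[
a_\nu(\sigma_0)+T_\nu\ge I_\nu\ge\sqrt N/2-2dH>0,
\]
which is the first assertion.

\emph{The sum.} Put $t_\pm=\log(1/\lambda_\pm)=T_\nu\mp H$. Both $\Theta(t)$ and $t-\Theta(t)$ are non-decreasing, and $\Theta'=1/2$ within distance $H$ of $T_\nu$. Hence
\[
\min\{T_\mu,t_\pm\}-\Theta(T_\mu)\le t_\pm-\Theta(t_\pm)=T_\nu-\Theta(T_\nu)\mp H/2 .
\]
So the logarithm of the term $\mu$ in \eqref{eq:select} is at most
\[
a_\nu(\sigma_0)+T_\nu\pm H/2+e_\mu,\qquad e_\mu:=J_\mu-J_\nu+H\,\frac{\big||\mu|-|\nu|\big|}{|\nu|}.
\]
Let $\Delta=\big||\mu|-N\big|$. There are $O(N^d)$ modes with $\Delta\le N^{15/16}$, and for them $e_\mu\le CHN^{-1/16}$. If $\Delta>N^{15/16}$, then
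\[
\pi_\mu\ge\frac{\Delta^2}{4\sqrt N\,(2N+\Delta)}\ge\frac{\Delta N^{-9/16}}{12},
\]
and \eqref{eq:J} gives $e_\mu\le-\pi_\mu+C\Delta N^{-11/16}\le-\Delta N^{-9/16}/24$. Therefore $\sum_\mu\exp(e_\mu)=e^{o(H)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}, item 2]
If $\xi_*=\xi$ there is nothing to prove. Otherwise we may decrease $s$ and assume $\xi_*<\sigma_1<s<\xi$. Take the sequence of Lemma \ref{lem:select} and set
\[
\varrho=\big(|f_\nu|e^{\sigma_0|\nu|}\big)^{1/\n},\qquad \e_\nu=\delta_\nu\,\varrho^{1-\n}.
\]
Then $\e_\nu\le\varrho\le Ce^{-\kappa|\nu|}$. Suppose that $u$ is an $s$-solution for some $\e\in[\e_\nu,2\e_\nu]$.

For each sign, split $f$ by putting in $f_*$ the modes with $\delta_\mu<\lambda_\pm$ and in $\partial F_*$ the others. By \eqref{eq:select},
\[
\e\|F_*\|_{\sigma_\pm}\le\varrho\,e^{\pm H/2+o(H)},\qquad
\|f_*\|_{\sigma_\pm}\le\varrho^\n e^{\pm3H/2+o(H)}.
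\]
Since $\n\ge3$, the bound \eqref{eq:apriori2} gives
\begin{equation}\label{eq:twosides}
\|u\|_{\sigma_+-1/|\nu|}\le\varrho\,e^{H/2+o(H)},\qquad
\|u\|_{\sigma_--1/|\nu|}\le\varrho\,e^{-3H/(2\n)+o(H)} .
\end{equation}
The second bound implies $|[g(u)]_\nu|e^{\sigma_-|\nu|}\le\varrho^\n e^{-3H/2+o(H)}$, whereas $|f_\nu|e^{\sigma_-|\nu|}=\varrho^\n e^{-H}$. For large $|\nu|$, the component $\nu$ of \eqref{eq:hull} then gives $|\ell_\nu u_\nu|\ge|f_\nu|/2$. Hence
\[
|u_\nu|e^{\sigma_+|\nu|}\ge\frac{\e|f_\nu|}{4\delta_\nu}\,e^{\sigma_+|\nu|}\ge\frac14\,\varrho\,e^{H}.
\]
This contradicts the first bound in \eqref{eq:twosides}.
\end{proof}

\section{The endpoints of the holes}\label{sec:wind}

If a single slow mode dominates, the solution has to be close to an $\n$-th root of that mode. There is a topological obstruction to this.

\begin{lemma}\label{lem:wind}
Let $0<\sigma_1<s<\xi$. Consider a sequence of values $\e\to0$ and of modes $\nu\in\Z^d\setminus\n\Z^d$ with $N=|\nu|\to\infty$. Write
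\[
h=f_\nu e^{\ii\nu\cdot\psi}+f_{-\nu}e^{-\ii\nu\cdot\psi},\qquad \varrho_\sigma=\big(|f_\nu|e^{\sigma N}\big)^{1/\n}.
\]
Suppose that $f=h+\partial F_*+f_*$, with $F_*,f_*$ real, and that for some fixed $\kappa>0$ and all $\sigma\in[\sigma_1,s]$
\begin{equation}\label{eq:wind}
\e\|F_*\|_\sigma\le e^{-\kappa N}\varrho_\sigma,\qquad
\|f_*\|_\sigma\le e^{-\kappa N}\varrho_\sigma^\n,\qquad
\delta_\nu\le\e\varrho_\sigma^{\n-1}.
\end{equation}
Then no $s$-solution exists once $N$ is large.
\end{lemma}

\begin{proof}
Let $u$ be an $s$-solution. We apply \eqref{eq:apriori2} to the splitting $f=\partial F_*+(h+f_*)$. This gives $\|u\|_\sigma\le N^C\varrho_\sigma$ for $\sigma_1\le\sigma\le s-1/N$. Note that $\varrho_\sigma\le Ce^{-\kappa N}$, since $s<\xi$.

As $\sigma$ runs over $[\sigma_1,(\sigma_1+s)/2]$, the logarithm of $\lambda=\e\varrho_\sigma^{\n-1}$ sweeps an interval of length proportional to $N$. By Lemma \ref{lem:cluster} there are a constant $\kappa_1>0$ and a value $\sigma$ in this range such that no $\delta_\mu$ with $|\mu|\le\n N$ lies in $[\lambda e^{-\kappa_1N},\lambda e^{\kappa_1N}]$. Fix this $\sigma$ and write $\varrho=\varrho_\sigma$. Let
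\[
S=\{\mu\in\Z^d:\ |\mu|\le\n N,\ \delta_\mu<\lambda e^{-\kappa_1N}\}.
\]
Then $\pm\nu\in S$. Because of the gap, any sum of $\n$ elements of $S$, each of length at most $N$, belongs to $S$.

Let $z=u-w$, with $w$ as in \eqref{eq:w}. Then $\|w\|_\sigma\le e^{-\kappa N}\varrho$ and
\begin{equation}\label{eq:z}
\LL z=h+f_*-g(u),\qquad \|\LL z\|_\sigma\le N^C\varrho^\n .
\end{equation}
Let $\zeta$ be the part of $z$ with modes $\mu\in S$, $|\mu|\le N$. The other modes of $z$ with $|\mu|\le N$ have $|\ell_\mu|\ge\varrho^{\n-1}e^{\kappa_1N}$. By \eqref{eq:z} they contribute at most $N^Ce^{-\kappa_1N}\varrho$ to $\|z\|_\sigma$. Comparing with the strip $s-1/N$, we see that the modes of $u$ with $|\mu|>N$ contribute at most
\[
N^C\varrho_s\,e^{-(s-\sigma)N}=N^C\varrho\,e^{-(1-1/\n)(s-\sigma)N}.
\]
Hence $\|u-\zeta\|_\sigma\le e^{-\kappa N}\varrho$, and so $\|g(u)-g_\n\zeta^\n\|_\sigma\le e^{-\kappa N}\varrho^\n$.

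Now project the equation in \eqref{eq:z} on the modes in $S$. There $|\ell_\mu|\le2\varrho^{\n-1}e^{-\kappa_1N}$, and both $h$ and $\zeta^\n$ have all their modes in $S$. We obtain
\[
\|g_\n\zeta^\n-h\|_\sigma\le e^{-\kappa N}\varrho^\n .
\]
On the torus $\Im\psi_i=-\sigma\operatorname{sgn}\nu_i$, $i=1,\dots,d$, this gives $g_\n\zeta^\n=f_\nu e^{\ii\nu\cdot\psi}(1+o(1))$. So $\zeta$ has no zeros on this torus, and $\n$ times its winding number along the $i$-th circle equals $\nu_i$. This contradicts $\nu\notin\n\Z^d$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:2}]
For item 2 we may assume $\max\{0,\xi-\tau\}<\sigma_1<s<\xi$. Let $\e\to0$ with $\e\in\HH_k(\tau)$. Then $k\to\infty$ and $\delta_k<e^{-\tau N_k}$. We apply Lemma \ref{lem:wind} to the primitive vector $\nu=\nu_k$.

Put in $f_*$ the modes with $|\mu|>3N/2$, and in $\partial F_*$ the remaining modes other than $\pm\nu$. The latter have $\delta_\mu\ge1/(2N)$ by Lemma \ref{lem:cf}. So, for $\sigma\in[\sigma_1,s]$,
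\[
\|F_*\|_\sigma\le CN,\qquad \|f_*\|_\sigma\le e^{-3(\xi-\sigma)N/2+o(N)},\qquad
\varrho_\sigma^\n=e^{-(\xi-\sigma)N+o(N)}\ge e^{-\tau N+\kappa N}.
\]
Together with the two inequalities in \eqref{eq:holes}, these give \eqref{eq:wind}. This proves item 2.

Finally, $D(\e)>0$ for $\e<1$, and $D(\e)>\tau$ if and only if $\e\in\HH(\tau)$. Take a sequence $\e\to0$ along which $D(\e)\to D\in[0,\infty]$. Item 1, with $\tau>D$, gives $\liminf W\ge\xi-D$. Item 2, with $\tau<D$, gives $\limsup W\le\max\{0,\xi-D\}$; for $D=0$ use $W\le\xi$ instead. This proves \eqref{eq:formula}.
\end{proof}

\section{Frequency vectors for which the strip always collapses}\label{sec:collapse}

We prove item 2 of Theorem \ref{thm:3}. The forcing is a sum of blocks with widely separated time scales. While a block is slow, Lemma \ref{lem:wind} applies. Once it is fast, it drives a slower angle through the nonlinearity, and this creates a second obstruction, based on the following lemma. Set
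\[
P(\phi,\theta)=\cos\phi+\cos(2\phi+\theta).
\]

\begin{lemma}\label{lem:zeta}
There is a unique real function $\zeta$ on $\T$ with $\int_0^{2\pi}(P(\phi,\theta)+\zeta(\theta))^\n\,d\phi=0$ for all $\theta$. It is smooth, and it has a Fourier coefficient $\zeta_m\ne0$ with $m\ge2$.
\end{lemma}

\begin{proof}
The integral has positive derivative with respect to $\zeta$ and takes both signs. This gives existence, uniqueness and smoothness. Suppose that $\zeta_m=0$ for all $m\ge2$. The coefficient of $e^{\ii\n\theta}$ in the integral is then $2\pi\zeta_1^\n$, so $\zeta$ is constant. Since $P(\phi+\pi,\theta+\pi)=-P(\phi,\theta)$, uniqueness forces $\zeta=0$. But $(\cos\phi+\cos2\phi)^\n$ has positive average, because $0$ is a sum of $\n$ elements of $\{\pm1,\pm2\}$.
\end{proof}

\subsection{The forcing}

The symbols $\nu_j,N_j,\delta_j$ get a new meaning in this section. Fix $\beta>0$ with $\delta(K)\le e^{-\beta K}$ for all large $K$, and put $p=8\n^2$. Start from a vector $\mu_0\ne0$ with $\delta_{\mu_0}$ very small. Given $\mu_j$, set
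\[
\delta_j=\delta_{\mu_j},\qquad T_j=\log(1/\delta_j),\qquad K_j=pT_j/\beta,
\]
and choose $\mu_{j+1}$ with $0<|\mu_{j+1}|<K_j$ and $\delta_{\mu_{j+1}}=\delta(K_j)$. This vector is primitive, and $T_{j+1}\ge pT_j$.

For $j\ge1$ let $\eta_j$ be the shortest positive multiple of $\n\mu_{j+1}$ with $|\eta_j|\ge K_j$. Set $\nu_j=2\mu_j+\eta_j$ and $N_j=|\nu_j|$. Since $\n$ is odd and $\mu_j$ is primitive, $\nu_j\notin\n\Z^d$. From $|\mu_j|\le K_j/p$ and $K_j\le|\eta_j|\le(\n+1)K_j$ we get
\begin{equation}\label{eq:lengths}
N_j\le CT_j,\qquad N_{j-1}\le\frac{N_j}{4\n},\qquad |\mu_j|\le\frac{N_j}8,\qquad|\eta_j|\ge\frac34N_j .
\end{equation}
Put $b_j=e^{T_j/2}$ and $a_j=b_j\delta_j=e^{-T_j/2}$. Since $|\om\cdot\eta_j|\le(\n+1)K_je^{-T_{j+1}}$, we have
\begin{equation}\label{eq:slow}
|\om\cdot\eta_j|=o(\delta_j),\qquad b_j|\om\cdot\eta_j|=o(a_{j+1}),\qquad \delta_{\nu_j}\sim2\delta_j .
\end{equation}
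For $T_0$ large the modes $\pm\mu_j,\pm\nu_j$ are all distinct, as one sees from their divisors. Define
\[
f=\sum_{j\ge1}b_j\,\partial P_j,\qquad P_j(\psi)=P(\mu_j\cdot\psi,\eta_j\cdot\psi)=\cos(\mu_j\cdot\psi)+\cos(\nu_j\cdot\psi).
\]
Then $|f_{\nu_j}|\sim a_j$, and $f$ is analytic by \eqref{eq:lengths}.

Fix any $s\in(0,\xi)$ so small that $sN_j\le T_j/8$ for all $j$. It suffices to show that there is no $s$-solution for small $\e$. For $0\le\sigma\le s$,
\begin{equation}\label{eq:blocks}
\Big\|\sum_{i\le j}b_iP_i\Big\|_\sigma\le Cb_je^{\sigma N_j},\qquad
\Big\|\sum_{i>j}b_i\partial P_i\Big\|_\sigma\le Ca_{j+1}e^{\sigma N_{j+1}}=o(a_j).
\end{equation}

Suppose that $s$-solutions $u$ exist along a sequence $\e\to0$. Let $j$ be the largest index with $(\e b_{j-1})^\n\le a_je^{sN_j/4}$, so that $j\to\infty$. With $N=N_j$ and $R=\e b_j$ we have
\begin{equation}\label{eq:j}
(\e b_{j-1})^\n\le a_je^{sN/4},\qquad R^\n>a_{j+1}e^{sN_{j+1}/4},\qquad \e/\delta_j=R/a_j .
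\end{equation}
After passing to a subsequence, one of the following two cases holds throughout.

\subsection{Case 1: $R^\n\ge a_je^{-sN/4}$}

We apply Lemma \ref{lem:wind} with $\nu=\nu_j$, $\sigma_1=3s/4$ and $F_*=\sum_{i<j}b_iP_i$. Here $\varrho_\sigma^\n\sim a_je^{\sigma N}$. For $\sigma\in[\sigma_1,s]$, the bounds \eqref{eq:lengths}, \eqref{eq:blocks} and \eqref{eq:j} give
\begin{gather*}
\e\|F_*\|_\sigma\le C\big(a_je^{sN/2}\big)^{1/\n},\qquad \|f_*\|_\sigma\le Ca_je^{\sigma N/8},\\
\frac{\e\varrho_\sigma^{\n-1}}{\delta_j}=\frac{R\varrho_\sigma^{\n-1}}{a_j}\ge\kappa\,e^{(1-1/\n)\sigma N-sN/(4\n)}\to\infty .
\end{gather*}
So \eqref{eq:wind} holds, and we have a contradiction.

\subsection{Case 2: $R^\n<a_je^{-sN/4}$}

Use the splitting with $F_*=\sum_{i\le j}b_iP_i$. For $\sigma\le s/8$ we have $\e\|F_*\|_\sigma\le CRe^{\sigma N}$ and $\|f_*\|_\sigma=o(R^\n)$. Proposition \ref{prop:apriori}, with $\sigma=\theta=1/N$, gives $|u|_0\le CR$. The bound \eqref{eq:apriori2}, with $\sigma=s/8$, gives $\|u\|_{s/8-1/N}\le N^CRe^{sN/8}$. Let $m$ be as in Lemma \ref{lem:zeta}. Since $|m\eta_j|\ge3N/2$, it follows that
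\begin{equation}\label{eq:toosmall}
u_{m\eta_j}=o(R).
\end{equation}

We now compute this coefficient on the real torus. By Lemma \ref{lem:zeta} there is a smooth real function $Q$ on $\T^2$ with $\partial_\phi Q=(P+\zeta)^\n$. With $\phi=\mu_j\cdot\psi$, $\theta=\eta_j\cdot\psi$ and $w$ as in \eqref{eq:w}, set
\[
u_*=w+R\,\zeta(\theta)-\frac{g_\n\e R^\n}{\om\cdot\mu_j}\,Q(\phi,\theta).
\]
The following estimates are uniform on $\T^d$. We have $w=RP+o(R)$, and $\e R^\n/\delta_j=R^{\n+1}/a_j=o(R)$. Hence
\[
u_*=R(P+\zeta)+o(R),\qquad g(u_*)=g_\n R^\n(P+\zeta)^\n+o(R^\n).
\]
By \eqref{eq:slow} and \eqref{eq:j}, $\LL(R\zeta)=O(b_j|\om\cdot\eta_j|)=o(R^\n)$. By \eqref{eq:slow} again, $\LL$ applied to the last term of $u_*$ gives $-g_\n R^\n(P+\zeta)^\n+o(R^\n)$. Finally $\LL w=f-f_*=f+o(R^\n)$. Therefore $z=u-u_*$ satisfies
\[
\LL z+g(u)-g(u_*)=o(R^\n),\qquad z=O(R),\qquad \LL z=O(R^\n).
\]
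Multiply the equation by $z$ and take the average. By \eqref{eq:energy}, $\av{z\LL z}=O(\e^2R^{2\n})=o(R^{\n+1})$. By \eqref{eq:mono} we conclude that $\av{z^{\n+1}}=o(R^{\n+1})$, so all Fourier coefficients of $z$ are $o(R)$. The modes of $P_j$ are shorter than $m\eta_j$, and hence $u_{m\eta_j}=R\zeta_m+o(R)$. This contradicts \eqref{eq:toosmall} and completes the proof of Theorem \ref{thm:3}. \qed

\section{Conclusions}\label{sec:concl}

Near a zero of odd order $\n\ge3$, the width of the strip of the response solution has lower limit $\xi_*$ as $\e\to0$. If $\beta_-(\om)=0$, and in particular for two frequencies, it has upper limit $\xi$. Neither limit depends on $g$. Thus strong dissipation gives no uniform gain of analyticity over the linear equation $\partial F=f-f_0$, in contrast with the case of a simple zero.

Some points are left open. We do not treat the borderline strip $s=\xi_*$. The formula \eqref{eq:formula} is proved only for $d=2$ and for forcings whose coefficients at the convergents are as large as the width allows. For polynomial $g$, such as the cubic Duffing nonlinearity, our negative results show that a response solution with values in $[c-r,c+r]$ has no holomorphic extension to the strip at all. For other $g$ they exclude only the extensions which stay in the disc $|x-c|\le r$.

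\end{document}
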